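\documentclass[twoside,10pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{keylemma}{\sc Key-lemma}[section]

\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\def\hit{\mathbf t}
\def\w{\mathbf w}
\def\ret{\mathbf r}
\def\nor{\hat{\mathbf r}}
\def\Per{\mathrm{Per}}
\def\err{\bigl(1+O(\varepsilon_n)\bigr)}

\begin{document}

\begin{center}
{\sc\large Exact asymptotics of hitting and recurrence times\\ for Gibbsian sources}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chazottes and Ugalde estimated the moments of the hitting time of a random $n$-cylinder up to bounded factors, for potentials of summable variations. We find an asymptotic equivalent for every real order $q$ and every quasi-Bernoulli measure on a finite or countable alphabet. The constant is $\Gamma(1+q)$ for $q>-1$ and $\zeta(-q)$ for $q<-1$. At $q=-1$ an extra factor of order $n$ appears, which corrects the original statement. We also prove a local limit theorem for hitting and return times throughout the interior of the large deviation range. For H\"older potentials the relative errors are exponentially small, and we deduce large deviation estimates with exact prefactors. The moments of return times contain a second term, carried by periodic orbits. On the flat part of the return-time spectrum, they are of purely exponential order if and only if some periodic orbit is maximizing.
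\end{abstract}

\section{Introduction}

Suppose that the entropy of a source $\mu$ has to be estimated from its output. One can record the time $\ret_n(x)$ that a sample $x$ needs to repeat its first $n$ symbols, or the time $\w_n(x,y)$ that these symbols need to appear in an independent sample $y$. For a Gibbsian source, $\frac1n\log\ret_n$ and $\frac1n\log\w_n$ both converge almost surely to the entropy \cite{OW,shields}. To know how often these estimators err at a given $n$, one needs their moments and their tails.

The natural objects of comparison are the partition functions
$$
Z_n(\beta)=\sum_{a}\mu([a])^\beta ,
$$
where $a$ runs over the words of length $n$. The main theorem of Chazottes and Ugalde \cite[Theorem 3.1]{CU} concerns potentials of summable variations on a finite alphabet. It states that $\int\w_n^q$ lies within bounded factors of $Z_n(1-q)$ for $q>-1$, and of $Z_n(2)$ for $q\le-1$. They conjectured the same behavior for return times. Abadi, Amorim, Chazottes and Gallo \cite{AACG} disproved this by computing the exponential growth rate of $\int\ret_n^q$: below a critical value $q^*$ it equals the rate $\gamma$ of the most probable $n$-cylinder. Cuneo and Raqu\'epas \cite{CR} then obtained full large deviation principles for both estimators, for a wide class of decoupled measures on finite alphabets. The main theorems of these two papers determine moments and probabilities up to factors $e^{o(n)}$.

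Our purpose is to determine them up to factors $1+o(1)$. We only assume that $\mu$ is quasi-Bernoulli. This is weaker than the hypothesis of \cite{CU,AACG}, and it allows countable alphabets, which \cite{CR} leaves aside. Theorem \ref{moments} gives
\begin{equation}\label{intro}
\int\w_n^q\,d\mu\!\times\!\mu\ \sim\
\begin{cases}
\Gamma(1+q)\,Z_n(1-q), & q>-1,\\
\sum_a\mu([a])^2\log(1/\mu([a])), & q=-1,\\
\zeta(-q)\,Z_n(2), & q<-1.
\end{cases}
\end{equation}
The constants do not depend on the source. The middle expression is of order $nZ_n(2)$, so the statement of \cite{CU} fails at the single value $q=-1$. The spectrum computed there is not affected.

The same method gives the probability of each individual value. By Theorems \ref{local} and \ref{localR},
$$
\mu\!\times\!\mu\{\w_n=k\}\ \sim\ \mu\{\ret_n=k\}\ \sim\ \sum_a\mu([a])^2e^{-k\mu([a])},
$$
uniformly for $2n\le k\le e^{ns}$, and from $k=1$ on for $\w_n$. Here $s$ is any number below the decay rate of the least probable cylinder. For H\"older potentials this yields the prefactors of the large deviation probabilities.

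Returns occurring before time $n$ behave differently. Theorem \ref{momentsR} shows that they add a sum over periodic orbits to the term $\Gamma(1+q)Z_n(1-q)$. It follows that the formula of \cite{AACG} for $q<q^*$ holds up to bounded factors exactly when the potential has a maximizing periodic orbit.

An exponential law for each cylinder is not enough to prove these results. Its parameter depends on the overlaps of the word, and its relative error grows with time. Moreover, the sums above are carried by words which are atypical for $\mu$. Our main tool, Key-lemma \ref{switch}, deals with these difficulties by comparing a word with the words obtained from it by local substitutions. It needs no regularity of a potential.

\bigskip

{\bf Outline of the paper}. Section \ref{setup} contains the hypotheses and two key-lemmas. The two theorems on hitting times are proved in Section \ref{main}, and their consequences for Bowen-Gibbs measures are drawn in Section \ref{cor}. Section \ref{RT} is devoted to return times. Section \ref{final} treats non-overlapping return times and discusses the limits of our results and related works. A Fourier computation is deferred to the Appendix.

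\section{Set-up and background}\label{setup}

The alphabet $\A$ is finite or countable, and two of its letters are named $0$ and $1$. Let $T$ be the shift on $X=\A^{\mathbb N}$, let $\mu$ be a $T$-invariant probability measure, and put $\PP=\mu\times\mu$. We write $x_i^j=x_i\dots x_j$, and $\F_i^j$ for the $\sigma$-algebra generated by these coordinates. For a word $a$ of length $|a|=n$, let $[a]=\{x:x_1^n=a\}$ and $\mu(a)=\mu([a])$. The notation $b_n\sim c_n$ means $b_n/c_n\to1$. The notation $b_n\asymp c_n$ means that this ratio stays between two positive constants.

\begin{definition}
For $a\in\A^n$ and $x,y\in X$, set
$$
\hit_a(y)=\inf\{j\ge1:\ y_j^{j+n-1}=a\},\qquad \w_n(x,y)=\hit_{x_1^n}(y).
$$
\end{definition}

\begin{definition}
The measure $\mu$ is quasi-Bernoulli if every letter has positive measure and there is $D\ge1$ such that, for all words $u,v$,
\begin{equation}\label{QB}
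D^{-1}\mu(u)\mu(v)\le\mu(uv)\le D\mu(u)\mu(v).
\end{equation}
\end{definition}

{\em We assume this throughout.} It holds for every Bowen-Gibbs measure, that is, whenever $\mu(x_1^n)\asymp e^{S_n\varphi(x)}$ uniformly in $x$, where $S_n\varphi=\sum_{j<n}\varphi\circ T^j$. Potentials $\varphi$ are always taken with zero pressure. It also holds for the digits of continued fractions under the Gauss measure.

\medskip

\noindent{\sc Elementary consequences}. Summing over cylinders extends \eqref{QB} to
\begin{equation}\label{QBsets}
D^{-1}\mu(B)\mu(B')\le\mu(B\cap B')\le D\mu(B)\mu(B'),\qquad B\in\F_1^m,\ B'\in\F_{m+1}^\infty .
\end{equation}
The effect of a substitution inside a word is controlled by
\begin{equation}\label{subst}
D^{-4}\frac{\mu(v)}{\mu(u)}\le\frac{\mu(a'va'')}{\mu(a'ua'')}\le D^4\frac{\mu(v)}{\mu(u)} .
\end{equation}
Put $\kappa=D^{-1}\min(\mu(0),\mu(1))$ and $\theta=1-\kappa$. Both $\mu(u0)$ and $\mu(u1)$ are at least $\kappa\mu(u)$, so $\mu(ub)\le\theta\mu(u)$ for every letter $b$. Hence $\mu(a)\le\theta^{|a|}$ for every word $a$.

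\medskip

\noindent{\sc Partition functions}. By \eqref{QB}, $Z_n(\beta)$ is finite for all $n$ or for none. In the first case we call $\beta$ {\em admissible}. Every $\beta\ge1$ is admissible. If $\A$ is finite, so is every real $\beta$. If $\A$ is infinite, admissible exponents are positive. Let $M_n=\max_{a\in\A^n}\mu(a)$. The sequences $\log Z_n(\beta)$ and $\log M_n$ are additive up to bounded errors. By Fekete's lemma there are numbers $P(\beta)$ and $\gamma<0$ with
\begin{equation}\label{fekete}
|\log Z_n(\beta)-nP(\beta)|\le|\beta|\log D,\qquad |\log M_n-n\gamma|\le\log D .
\end{equation}
Similarly, we put $s_+=-\lim\frac1n\log\min_{a\in\A^n}\mu(a)$ if $\A$ is finite, and $s_+=\infty$ otherwise. For a Bowen-Gibbs measure with a continuous potential on a finite alphabet, $P(\beta)$ is the pressure of $\beta\varphi$, and $\gamma$ is the maximum of $\int\varphi$ over invariant measures.

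\medskip

\noindent{\sc Mixing}. Let
$$
\psi(g)=\sup\Bigl|\frac{\mu(B\cap B')}{\mu(B)\mu(B')}-1\Bigr| ,
$$
where the supremum is over $m\ge1$ and sets $B\in\F_1^m$, $B'\in\F_{m+g+1}^\infty$ of positive measure. We use the following theorem of Bradley \cite{bradley} (see also \cite[Section 4]{survey}). If a stationary process is mixing, and if for some gap $g$ the ratios $\mu(B\cap B')/\mu(B)\mu(B')$ are bounded away from $0$ and $\infty$, then $\psi(g)\to0$.

For a tail event $B'$, the lower bound in \eqref{QBsets} extends to all measurable $B$, and in particular to the complement of $B'$. So the tail is trivial, $\mu$ is mixing, and $\psi(g)\to0$. For H\"older potentials on a finite alphabet the decay is exponential \cite{bowen}.

Below, $n$ is large. The positive constants $c,C$ may depend on $\mu$ and on fixed parameters such as $q,\beta,s$, but not on $n$, on words or on times. We write $O(\varepsilon_n)$ for a quantity bounded by
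$$
C\bigl(\psi(n)+e^{-cn}\bigr).
$$

\medskip

A word $a\in\A^n$ has period $j$ if $a_i=a_{i+j}$ for $1\le i\le n-j$. Let $\Per_n$ be the set of words of length $n$ having a period $j\le n/2$. Put
$$
\eta_n=\psi(n)+\theta^{n/2},\qquad \Delta(a)=\eta_n+\mathbf 1_{\Per_n}(a),\qquad\alpha=\kappa/2\le1/4 .
$$
The first key-lemma is a pointwise form of the exponential law. Its proof goes through conditional hitting probabilities, as in \cite{abadi,AV}.

\begin{keylemma}[Local exponential law]\label{KL}
For all $a\in\A^n$ and $k\ge1$, with $p=\mu(a)$,
$$
\bigl|\mu\{\hit_a=k\}-pe^{-kp}\bigr|\le C\Delta(a)\,p\,e^{-\alpha kp}.
$$
\end{keylemma}

\begin{proof}
Let $E_j=T^{-j}[a]\in\F_{j+1}^{j+n}$ and $N_{i,j}=\bigcap_{l=i}^jE_l^c$, with $N_{i,j}=X$ if $j<i$. Put $H(k)=\mu\{\hit_a>k\}$, so that $H(k)=1$ for $k\le0$ and $\mu(N_{i,j})=H(j-i+1)$. By stationarity,
$$
f(k):=\mu\{\hit_a=k\}=H(k-1)-H(k)=\mu(E_0\cap N_{1,k-1}).
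$$

We first show by induction that $f(k)\le2DpH(k-1)$. If this holds for all smaller indices, then
$$
H(k-1)\ge(1-2Dp)^{n-1}H(k-n)\ge\tfrac12H(k-n),
$$
since $p\le\theta^n$. By \eqref{QBsets}, $f(k)\le\mu(E_0\cap N_{n,k-1})\le DpH(k-n)$, which completes the induction. Consequently, for every integer $k$,
\begin{equation}\label{slow}
0<H(k)\le H(k-j)\le(1+C\eta_n)H(k),\qquad0\le j\le6n .
\end{equation}
Leaving a gap after $E_0$, we get
\begin{equation}\label{up}
f(k)\le\mu(E_0\cap N_{2n+1,k-1})\le(1+C\eta_n)\,pH(k-1).
\end{equation}

Now let $B\subset E_0$ be a set in $\F_1^{n+1}$ which is disjoint from $E_j$ for $1\le j\le n/2$. Then
$$
f(k)\ge\mu(B\cap N_{2n+1,k-1})-\sum_{n/2<j\le2n}\mu(E_0\cap E_j\cap N_{3n,k-1}).
$$
In the sum, $E_j$ prescribes $\min(j,n)$ consecutive coordinates in $[n+1,3n]$. The $j$-th term is therefore at most $D^2p\,\theta^{\min(j,n)}H(k-3n)$. With \eqref{slow} this gives
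\begin{equation}\label{low}
f(k)\ge(\mu(B)-C\eta_np)\,H(k-1).
\end{equation}

If $a\notin\Per_n$, take $B=E_0$. Then $f(k)/H(k-1)=p(1+O(\eta_n))$ uniformly in $k$. Since $H(k)=\prod_{j=1}^k\bigl(1-f(j)/H(j-1)\bigr)$, we obtain
$$
f(k)=p\,(1+O(\eta_n))\,e^{-kp(1+O(\eta_n))}.
$$
Thus $|f(k)-pe^{-kp}|\le C\eta_np(1+kp)e^{-kp/2}$, which suffices.

If $a$ has a period $m\le n/2$, take $B=[ab]$, with $b\in\{0,1\}$ different from $a_{n+1-m}$. This choice is allowed: if $x\in E_0\cap E_j$ and $1\le j\le n/2$, then $j$ is also a period of $a$, and
$$
x_{n+1}=a_{n+1-j}=a_{n+1-j-m}=a_{n+1-m}.
$$
As $\mu(B)\ge\kappa p$, \eqref{up} and \eqref{low} give
\begin{equation}\label{hazard}
\alpha p\le f(k)/H(k-1)\le2p .
\end{equation}
Hence $f(k)\le Cpe^{-\alpha kp}$, which suffices because $\Delta(a)\ge1$.
\end{proof}

The second key-lemma allows us to sum these errors over $a$. For $t\ge0$ put
$$
G_n(\beta,t)=\sum_{a\in\A^n}\mu(a)^\beta e^{-t\mu(a)} .
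$$

\begin{keylemma}[Substitution estimates]\label{switch}
Let $\beta$ be admissible and $0<s<s_+$. Uniformly for $0\le t\le e^{ns}$,
\begin{align}
G_n(\beta,\alpha t)&\le C\,G_n(\beta,t),\label{doubling}\\
\sum_{a\in\Per_n}\mu(a)^\beta e^{-t\mu(a)}&\le Ce^{-cn}\,G_n(\beta,t).\label{negligible}
\end{align}
\end{keylemma}

\begin{proof}
Fix $s<s'<s''<s_+$. If $\A$ is infinite, $s'$ will be taken large in Step 4. Call $a\in\A^n$ {\em heavy} if $\mu(a)\ge e^{-ns'}$, and {\em light} otherwise.

{\em Step 1: a heavy word can be made lighter in many places.} By the definition of $s_+$, there are $\ell$ and $v\in\A^\ell$ with $2D^5\mu(v)\le e^{-\ell s''}$. The set
$$
U=\{u\in\A^\ell:\ D\mu(u)\ge e^{-\ell s''}\}
$$
is finite and does not contain $v$. Cut $a$ into $\lfloor n/\ell\rfloor$ consecutive blocks of length $\ell$ and a remainder. A {\em switch} replaces one block belonging to $U$ by $v$. By \eqref{subst}, it multiplies the measure of the word by a factor in $[\rho,\frac12]$, where $\rho=D^{-4}\mu(v)$. If exactly $j$ blocks of $a$ belong to $U$, then
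$$
\mu(a)\le D^je^{-\ell s''(\lfloor n/\ell\rfloor-j)} .
$$
Since $s''>s'$, there is $\delta>0$ such that every heavy word has at least $\delta n$ blocks in $U$.

{\em Step 2: proof of \eqref{doubling}.} Let $V(x)=\sum_{\mu(a)\le x}\mu(a)^\beta$, and let $x\ge e^{-ns'}$. Each word with $x<\mu(a)\le2x$ admits at least $\delta n$ switches. Each switch produces a word $a'$ with $\mu(a')\le x$ and $\mu(a)^\beta\le\rho^{-|\beta|}\mu(a')^\beta$. A given $a'$ is produced in at most $n|U|$ ways. Therefore
$$
\delta n\,\bigl(V(2x)-V(x)\bigr)\le n|U|\rho^{-|\beta|}V(x).
$$
So $V(2x)\le C_0V(x)$, with $C_0$ independent of $n$ and $x$. For $0<t\le e^{ns}$ we deduce
$$
G_n(\beta,\alpha t)\le V(1/t)\Bigl(1+\sum_{j\ge0}C_0^{j+1}e^{-\alpha2^j}\Bigr),
$$
and $V(1/t)\le e\,G_n(\beta,t)$. The case $t=0$ is trivial.

{\em Step 3: heavy words in \eqref{negligible}.} Write $g(a)=\mu(a)^\beta e^{-t\mu(a)}$. By the two {\em halves} of a word we mean its first and its last $\lfloor n/2\rfloor$ letters. A word of $\Per_n$ is determined by its least period and either half. Hence any word shares a half with at most $n$ words of $\Per_n$.

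Let $a\in\Per_n$ be heavy. At most one block meets both halves. We can thus select at least $\delta n/3$ blocks of $a$ which belong to $U$ and all avoid the same half. For a subset $J$ of the selected blocks, let $a^J$ be obtained by switching the blocks in $J$. These words are distinct, they share a half with $a$, and $g(a^J)\ge\rho^{|\beta||J|}g(a)$. Summing over $J$ and then over $a$ gives
$$
(1+\rho^{|\beta|})^{\delta n/3}\sum_{a\in\Per_n\text{ heavy}}g(a)\le n\,G_n(\beta,t).
$$

{\em Step 4: light words in \eqref{negligible}.} Suppose first that $\A$ is finite. By \eqref{subst}, there is $R>1$ such that changing one letter multiplies the measure by a factor in $[R^{-1},R]$. Choose $\delta'\in(0,\frac12)$ with $R^{\delta'}\le e^{s'-s}$. For $J\subset\{1,\dots,\lfloor\delta'n\rfloor\}$, let $a^J$ be obtained by applying a fixed cyclic permutation of $\A$ to the letters with positions in $J$. If $a$ is light, then $t\mu(a^J)\le1$, so $g(a^J)\ge e^{-1}R^{-|\beta||J|}g(a)$. The last half is unchanged, and the count of Step 3 gives
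$$
e^{-1}(1+R^{-|\beta|})^{\lfloor\delta'n\rfloor}\sum_{a\in\Per_n\text{ light}}g(a)\le n\,G_n(\beta,t).
$$

Suppose now that $\A$ is infinite, so that $\beta>0$. Choose a letter $b$ with $D\mu(b)\le e^{-s}$. Then $t\mu(b^n)\le1$, and $G_n(\beta,t)\ge e^{-1}\mu(b^n)^\beta\ge e^{-C_1n}$. A word $a$ of period $j\le n/2$ is determined by its prefix $u$ of length $j$, and $\mu(a)\le D\mu(u)^2$. Hence
$$
\sum_{a\in\Per_n}\mu(a)^{\beta/2}\le D^{\beta/2}\sum_{j\le n/2}Z_j(\beta)\le e^{C_2n}.
$$
The light words of $\Per_n$ thus contribute at most $e^{(C_2-s'\beta/2)n}$. The constants $C_1,C_2$ do not depend on $s'$, so we conclude by choosing $s'\beta/2>C_1+C_2$.
\end{proof}

\section{Exact asymptotics of hitting times}\label{main}

We begin with the moments. Put $L_n=\sum_{a\in\A^n}\mu(a)^2\log(1/\mu(a))$.

\begin{theorem}\label{moments}
Let $\mu$ be quasi-Bernoulli and $q\in\R$. If $1-q$ is admissible, then
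$$
\int\w_n^q\,d\PP=\err\times
\begin{cases}
\Gamma(1+q)\,Z_n(1-q), & q>-1,\\
L_n, & q=-1,\\
\zeta(-q)\,Z_n(2), & q<-1.
\end{cases}
$$
Moreover $L_n\asymp nZ_n(2)$. If $1-q$ is not admissible, the integral is infinite.
\end{theorem}

\begin{proof}
In the three cases, let $m_q(p)$ be $\Gamma(1+q)p^{-q}$, $p\log(1/p)$ and $\zeta(-q)p$ respectively. As $p\to0$,
\begin{equation}\label{polylog}
\sum_{k\ge1}k^qpe^{-kp}=(1+O(p^c))\,m_q(p).
\end{equation}
For $q>-1$, this follows by comparing $\int_0^\infty x^qe^{-x}dx$ with its Riemann sum of mesh $p$. The error is $O(p)$ for $q\ge0$, by bounded variation, and $O(p^{1+q})$ for $q<0$, by monotonicity. For $q=-1$ the sum equals $-p\log(1-e^{-p})$. For $q<-1$, use $1-e^{-kp}\le(kp)^c$ with $0<c<\min(1,-1-q)$.

Applying \eqref{polylog} at $\alpha p$ also gives $\sum_kk^qpe^{-\alpha kp}\le Cm_q(p)$. By Key-lemma \ref{KL},
$$
\int\w_n^q\,d\PP=\sum_a\mu(a)\int\hit_a^q\,d\mu=\sum_a\bigl(1+O(\Delta(a)+\theta^{cn})\bigr)\,\mu(a)\,m_q(\mu(a)).
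$$
It remains to show that $\Per_n$ carries an exponentially small fraction of $\sum_a\mu(a)m_q(\mu(a))$. For $q\ne-1$ this is \eqref{negligible} with $t=0$.

For $q=-1$, fix $A>-P(2)$ and separate the words with $\mu(a)<e^{-An}$ from the others. For any set $\mathcal Q\subset\A^n$ we get
$$
\sum_{a\in\mathcal Q}\mu(a)^2\log\frac1{\mu(a)}\le An\sum_{a\in\mathcal Q}\mu(a)^2+Ane^{-An}.
$$
On the other hand, $L_n\ge n\log(1/\theta)Z_n(2)$. The choice $\mathcal Q=\A^n$ gives $L_n\asymp nZ_n(2)$. The choice $\mathcal Q=\Per_n$, with \eqref{negligible}, gives the required bound.

Finally, if $1-q$ is not admissible, then $q>0$. Since $\mu\{\hit_a\le1/(2\mu(a))\}\le\frac12$, we have $\int\w_n^q\,d\PP\ge2^{-1-q}Z_n(1-q)=\infty$.
\end{proof}

We next describe the law of $\w_n$ itself.

\begin{theorem}\label{local}
Let $\mu$ be quasi-Bernoulli and $0<s<s_+$. Uniformly over the integers $1\le k\le e^{ns}$,
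\begin{align}
\PP\{\w_n=k\}&=\err\sum_a\mu(a)^2e^{-k\mu(a)},\label{point}\\
\PP\{\w_n>k\}&=\err\sum_a\mu(a)\,e^{-k\mu(a)},\label{upper}\\
\PP\{\w_n\le k\}&=\err\sum_a\mu(a)\bigl(1-e^{-k\mu(a)}\bigr).\label{lower}
\end{align}
\end{theorem}

\begin{proof}
Apply \eqref{negligible} at $t=\alpha k$, and then \eqref{doubling} at $t=k$. For $\beta=1,2$ this gives
\begin{equation}\label{errorsum}
\sum_a\Delta(a)\mu(a)^\beta e^{-\alpha k\mu(a)}\le(\eta_n+Ce^{-cn})\,G_n(\beta,\alpha k)=O(\varepsilon_n)\,G_n(\beta,k).
\end{equation}
Multiply the estimate of Key-lemma \ref{KL} by $\mu(a)$ and sum over $a$. The case $\beta=2$ of \eqref{errorsum} then yields \eqref{point}. Summing the same estimate over times larger than $k$ gives, with $p=\mu(a)$,
$$
\mu\{\hit_a>k\}=\frac p{e^p-1}\,e^{-kp}+O\bigl(\Delta(a)e^{-\alpha kp}\bigr).
$$
Since $p/(e^p-1)=1+O(\theta^n)$, the case $\beta=1$ yields \eqref{upper}. Finally, \eqref{lower} is the sum of \eqref{point} over the times $1,\dots,k$.
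\end{proof}

\section{Corollaries}\label{cor}

Theorem \ref{moments} shows that $\frac1n\log\int\w_n^q\,d\PP\to\max\{P(1-q),P(2)\}$ whenever $1-q$ is admissible, on countable alphabets too. For the Gauss measure this condition reads $q<\frac12$. In the rest of this section $\A$ is finite and $\mu$ is the Bowen-Gibbs measure of a potential $\varphi$.

\subsection{Summable variations}

Assume that $\sum_n\mathrm{var}_n\varphi<\infty$, where $\mathrm{var}_n$ is the largest oscillation on an $n$-cylinder. Let $\LL_zf(x)=\sum_{b\in\A}e^{z\varphi(bx)}f(bx)$. We recall Ruelle's theorem in the form given by Walters \cite{walters}. For each real $\beta$ there are a continuous function $h_\beta>0$ and a probability measure $\nu_\beta$ such that $\LL_\beta^*\nu_\beta=e^{P(\beta)}\nu_\beta$ and
$$
e^{-nP(\beta)}\LL_\beta^nf\to h_\beta\int f\,d\nu_\beta\quad\text{uniformly, for every continuous }f .
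$$
The measure $h_\beta\nu_\beta$ is the unique equilibrium state of $\beta\varphi$. Uniqueness implies that $P$ is differentiable.

\begin{corollary}[Convergence of the normalized moments]\label{constants}
If $\varphi$ has summable variations, then $K(\beta)=\lim e^{-nP(\beta)}Z_n(\beta)$ exists in $(0,\infty)$ for all $\beta\in\R$, and
$$
\int\w_n^q\,d\PP\sim
\begin{cases}
\Gamma(1+q)\,K(1-q)\,e^{nP(1-q)}, & q>-1,\\
-P'(2)\,K(2)\,n\,e^{nP(2)}, & q=-1,\\
\zeta(-q)\,K(2)\,e^{nP(2)}, & q<-1.
\end{cases}
$$
\end{corollary}

\begin{proof}
Write $h=h_1$ and $\nu=\nu_1$. Fix $\ell$, and a point $\xi_b\in[b]$ for each $b\in\A^\ell$. For $a=a'b\in\A^n$ we have $\mu(a)=\int_{[b]}h(a'x)e^{S_{n-\ell}\varphi(a'x)}d\nu(x)$. Hence
\begin{equation}\label{tilde}
\tilde\mu(a):=h(a'\xi_b)\,e^{S_{n-\ell}\varphi(a'\xi_b)}\,\nu([b])\quad\text{satisfies}\quad\Bigl|\log\frac{\tilde\mu(a)}{\mu(a)}\Bigr|\le\omega_\ell ,
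\end{equation}
where $\omega_\ell=\mathrm{var}_\ell\log h+\sum_{j>\ell}\mathrm{var}_j\varphi$ tends to $0$. For complex $z$,
\begin{equation}\label{Ztilde}
\tilde Z_n(z):=\sum_a\tilde\mu(a)^z=\sum_{b\in\A^\ell}\nu([b])^z\,\bigl(\LL_z^{n-\ell}h^z\bigr)(\xi_b).
\end{equation}
By Ruelle's theorem, $e^{-nP(\beta)}\tilde Z_n(\beta)$ has a positive finite limit. So the upper and lower limits of $e^{-nP(\beta)}Z_n(\beta)$ are positive and finite, and their ratio is at most $e^{2|\beta|\omega_\ell}$. Letting $\ell\to\infty$ gives $K(\beta)$.

The convex functions $\frac1n\log Z_n$ converge to the differentiable function $P$, so their derivatives converge too. At $\beta=2$ this reads $L_n/(nZ_n(2))\to-P'(2)$. Now apply Theorem \ref{moments}.
\end{proof}

\subsection{Large deviations with prefactors}

Let $\varphi$ be H\"older continuous, and suppose that $\mu$ is not the measure of maximal entropy. Then $P$ is analytic and $P''>0$ \cite{PP}. Put
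$$
s_q=-P'(1-q),\qquad\sigma_q^2=P''(1-q).
$$
As $q$ runs over $\R$, $s_q$ increases strictly from $-\gamma$ to $s_+$, and $s_0$ is the entropy.

Let $\Lambda$ be the group of those $y\in\R$ for which $e^{iy\varphi}$ is a constant multiple of $\chi\circ T/\chi$, for some H\"older function $\chi$ of modulus one. It is either $\{0\}$ or of the form $(2\pi/d)\mathbb Z$ (see the Appendix). We denote by $\Phi$ the standard normal distribution function.

\begin{corollary}[Exact large deviations of $\w_n$]\label{LD}
\leavevmode

\noindent{\rm(a)} Let $q>-1$, $q\ne0$, and let $k=k_n$ be integers with $\log k=ns_q+O(1)$. Put
$$
\Theta_n=\mathrm{sgn}(q)\sum_{y\in\Lambda}\Gamma(q-iy)\,k^{iy}\,\frac{Z_n(1-q+iy)}{Z_n(1-q)} .
$$
Then $\Theta_n\asymp1$, with $\Theta_n=|\Gamma(q)|$ if $\Lambda=\{0\}$, and
$$
\frac{\Theta_n\,K(1-q)}{\sigma_q\sqrt{2\pi n}}\;k^{-q}e^{nP(1-q)}\sim
\begin{cases}
\PP\{\w_n>k\}, & q>0,\\
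\PP\{\w_n\le k\}, & -1<q<0.
\end{cases}
$$
{\rm(b)} For each $A>0$, uniformly over the integers $1\le k\le\exp(ns_{-1}+A\sqrt n)$,
$$
\PP\{\w_n\le k\}\sim K(2)\,k\,e^{nP(2)}\;\Phi\Bigl(\frac{ns_{-1}-\log k}{\sigma_{-1}\sqrt n}\Bigr).
$$
\end{corollary}

Thus the factor $n^{-1/2}$ disappears below the level $s_{-1}$, and the transition has a Gaussian profile.

\begin{proof}
Draw $a\in\A^n$ with probability $\mu(a)^{1-q}/Z_n(1-q)$, and let $Y_n=\log(k\mu(a))$. In (b) we take $q=-1$. By \eqref{upper} and \eqref{lower}, the probability under study is equivalent to
$$
k^{-q}Z_n(1-q)\,\EE F(Y_n),\qquad
F(x)=\begin{cases}e^{qx}\exp(-e^x), & q>0,\\ e^{qx}(1-\exp(-e^x)), & q<0.\end{cases}
$$

In case (a), $F$ is a positive Schwartz function, and $\hat F(y)=\int F(x)e^{-iyx}dx=\mathrm{sgn}(q)\Gamma(q-iy)$. Lemma \ref{fourier} gives $\sigma_q\sqrt{2\pi n}\,\EE F(Y_n)=\Theta_n+o(1)$, where $\Theta_n=\EE F^\sharp(Y_n)$ and $F^\sharp$ is defined in \eqref{sharp}. The function $F^\sharp$ is positive, continuous and periodic, so $\Theta_n\asymp1$.

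In case (b), $F$ is bounded, and tends to $1$ at $-\infty$ and to $0$ at $+\infty$. By Lemma \ref{fourier}, the distribution functions of $(\log\mu(a)+ns_{-1})/(\sigma_{-1}\sqrt n)$ converge to $\Phi$, and the convergence is uniform because $\Phi$ is continuous. Hence, uniformly in $k$,
$$
\EE F(Y_n)=\Phi\Bigl(\frac{ns_{-1}-\log k}{\sigma_{-1}\sqrt n}\Bigr)+o(1).
$$
In the stated range the main term is bounded away from zero.
\end{proof}

\section{Return times}\label{RT}

We go back to a general quasi-Bernoulli measure.

\subsection{Set-up and local law}

\begin{definition}
The return time of $x$ is $\ret_n(x)=\inf\{k\ge1:\ x_{k+1}^{k+n}=x_1^n\}$.
\end{definition}

This is the convention of \cite{AACG,CR}. The return time of \cite{CU} is larger by one.

\begin{keylemma}[Local exponential law for returns]\label{KLR}
For all $a\in\A^n$ and $k\ge2n$, with $p=\mu(a)$,
$$
\bigl|\mu([a]\cap\{\ret_n=k\})-p^2e^{-kp}\bigr|\le C\Delta(a)\,p^2e^{-\alpha kp}.
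$$
\end{keylemma}

\begin{proof}
We keep the notation of the proof of Key-lemma \ref{KL}. The event in question is $W=E_0\cap N_{1,k-1}\cap E_k$. It is contained in $W'=E_0\cap N_{2n,k-2n}\cap E_k$. The nontrivial factors of $W'$ are separated by gaps of length at least $n$. By \eqref{slow},
$$
\mu(W')=(1+O(\psi(n)))\,p^2H(k-4n+1)=(1+O(\eta_n))\,p^2H(k).
$$
If $a\in\Per_n$, then $H(k)\le e^{-\alpha kp}$ by \eqref{hazard}, and we are done.

Let $a\notin\Per_n$. A point of $W'\setminus W$ belongs to $E_0\cap E_j\cap N_{3n,k-3n}\cap E_k$ for some $j$ with $n/2<\min(j,k-j)<2n$. The event $E_j$ prescribes the coordinates in $[j+1,j+n]\cap[n+1,k]$. This interval has $\min(n,j,k-j)$ elements. It is disjoint from $[3n+1,k-2n]$, on which $N_{3n,k-3n}$ depends. By \eqref{QBsets} and \eqref{slow},
$$
\mu(W'\setminus W)\le\sum_jD^3p^2\,\theta^{\min(n,j,k-j)}H(k-6n+1)\le C\theta^{n/2}p^2H(k).
$$
So $\mu(W)=(1+O(\eta_n))p^2H(k)$. Since $H(k)=e^{-kp(1+O(\eta_n))}$, the estimate follows as before.
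\end{proof}

\begin{theorem}\label{localR}
Let $0<s<s_+$. Uniformly for $2n\le k\le e^{ns}$, the right-hand sides of \eqref{point} and \eqref{upper} also give $\mu\{\ret_n=k\}$ and $\mu\{\ret_n>k\}$.
\end{theorem}

\begin{proof}
The return time is almost surely finite. Sum Key-lemma \ref{KLR} over $a$, and for the tail also over times larger than $k$. The errors are bounded by \eqref{errorsum}.
\end{proof}

\subsection{Moments and periodic orbits}

We call $\mu$ {\em uniform} if $\A$ is finite and $\mu(a)=|\A|^{-|a|}$ for all $a$. The next lemma is proved in \cite{AACG} for potentials of summable variations.

\begin{lemma}\label{gap}
If $\mu$ is not uniform, then $P(2)<\gamma$.
\end{lemma}

\begin{proof}
There are words $u,v$ of a common length $\ell$ with $\mu(v)\ge2D^4\mu(u)$. Otherwise $\A$ would be finite and $\mu$ would be absolutely continuous with respect to the uniform measure, hence equal to it by ergodicity.

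Cut $x_1^n$ into blocks of length $\ell$, and let $j_n(x)$ be the number of blocks equal to $u$. Replacing them by $v$ and using \eqref{subst} shows that $\mu(x_1^n)\le2^{-j_n(x)}M_n$. Since $\mu$ is mixing, $j_n\to\infty$ almost surely. Therefore $Z_n(2)/M_n\le\int2^{-j_n}d\mu\to0$. By \eqref{fekete}, this forces $P(2)<\gamma$.
\end{proof}

The function $P$ is continuous and strictly decreasing where it is defined, and $P(1)=0$. So, if $\mu$ is not uniform, there is a unique $q^*\in(-1,0)$ with $P(1-q^*)=\gamma$.

A word is {\em primitive} if it is not a power of a shorter word. Let $u^{\langle N\rangle}$ denote the first $N$ letters of $u^\infty=uuu\cdots$. By \eqref{QB} and Fekete's lemma, there is $\gamma(u)\le\gamma$ such that $\mu(u^{\langle N\rangle})\asymp e^{N\gamma(u)}$, with constants depending on $u$. We call $u$ {\em maximizing} if $\gamma(u)=\gamma$. For a Bowen-Gibbs measure, $\gamma(u)$ is the mean of $\varphi$ along the orbit of $u^\infty$, so this is the usual notion of ergodic optimization. Define
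$$
\Pi_n(q)=\sum_{u\text{ primitive},\ |u|\le n}|u|^q\,\mu\bigl(u^{\langle n+|u|\rangle}\bigr).
$$

\begin{theorem}\label{momentsR}
Let $\mu$ be quasi-Bernoulli and not uniform, and let $1-q$ be admissible. Then
\begin{equation}\label{twoterms}
\int\ret_n^q\,d\mu=\err\times
\begin{cases}
\Gamma(1+q)\,Z_n(1-q)+\Pi_n(q), & q>-1,\\
\Pi_n(q), & q\le-1,
\end{cases}
\end{equation}
and
\begin{equation}\label{Pibounds}
e^{-C\sqrt n}\le e^{-n\gamma}\,\Pi_n(q)\le C .
\end{equation}
If a maximizing word exists, then $\Pi_n(q)\asymp e^{n\gamma}$. Otherwise $\Pi_n(q)=o(e^{n\gamma})$.

In particular, $\int\ret_n^q\,d\mu=\err\Gamma(1+q)Z_n(1-q)$ for $q>q^*$. For $q<q^*$, one has $\int\ret_n^q\,d\mu\asymp e^{n\gamma}$ if and only if a maximizing word exists.
\end{theorem}

\begin{proof}
Let $k\le n$. A return at time $k$ means that $x_1^{n+k}=u^{\langle n+k\rangle}$, where $u=x_1^k$. It is the first return if and only if $u$ is primitive, because $u$ is primitive exactly when it occurs in $uu$ only as a prefix and as a suffix. Hence
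$$
\Pi_n(q)=\int_{\{\ret_n\le n\}}\ret_n^q\,d\mu .
$$

For $|u|=k\le n$ we have $\mu(u^{\langle n+k\rangle})\le D^2\mu(u)^2M_{n-k}$, with $M_0=1$. Thus
\begin{equation}\label{dominate}
e^{-n\gamma}|u|^q\mu\bigl(u^{\langle n+|u|\rangle}\bigr)\le D^3|u|^q\mu(u)^2e^{-|u|\gamma}.
\end{equation}
The right-hand side does not depend on $n$. Its sum over all words is $D^3\sum_kk^qZ_k(2)e^{-k\gamma}$, which is finite by Lemma \ref{gap}. This proves the upper bound in \eqref{Pibounds}. The left-hand side of \eqref{dominate} stays away from $0$ if $u$ is maximizing, and tends to $0$ otherwise. The primitive root of a maximizing word is maximizing, so dominated convergence gives the stated alternative.

For the lower bound, put $m=\lceil\sqrt n\rceil$ and $j=\lceil n/m\rceil+1$. Take $v\in\A^m$ with $\mu(v)=M_m$, and let $u$ be its primitive root. Since $n+|u|\le jm\le n+2m$,
$$
\mu\bigl(u^{\langle n+|u|\rangle}\bigr)\ge\mu(v^j)\ge D^{-2j}e^{jm\gamma}\ge e^{n\gamma-C\sqrt n}.
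$$
Together with $|u|^q\ge m^{-|q|}$, this completes the proof of \eqref{Pibounds}. By Lemma \ref{gap} it follows that
\begin{equation}\label{middle}
n^{1+|q|}Z_n(2)\le e^{-cn}\,\Pi_n(q).
\end{equation}

For $n<k<2n$, \eqref{QBsets} gives $\mu\{\ret_n=k\}\le DZ_n(2)$. These times contribute $O(n^{1+|q|}Z_n(2))$ to the moment. For $k\ge2n$ we use Key-lemma \ref{KLR} and sum as in the proof of Theorem \ref{moments}. Restoring the terms $k<2n$ in \eqref{polylog} again costs $O(n^{1+|q|}Z_n(2))$. Hence
$$
\int\ret_n^q\,d\mu=\Pi_n(q)+\err\int\w_n^q\,d\PP+O\bigl(n^{1+|q|}Z_n(2)\bigr).
$$
Theorem \ref{moments} and \eqref{middle} now give \eqref{twoterms}. The last two assertions follow by comparing $P(1-q)$ with $\gamma$ and using \eqref{Pibounds}.
\end{proof}

Both alternatives occur for Lipschitz potentials on a finite alphabet. A generic such potential has a maximizing periodic orbit, by a theorem of Contreras \cite{contreras}. On the other hand, let $\Sigma$ be an infinite minimal subshift and $\varphi=\mathrm{const}-\mathrm{dist}(\cdot,\Sigma)$. The maximizing measures are those carried by $\Sigma$, and none of them is periodic.

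\begin{corollary}\label{periodic}
Suppose that $\A$ is finite, $\varphi$ has summable variations and $\mu$ is not uniform. For each primitive maximizing word $u$ there is a positive function $c_u$ on $\mathbb N$, of period $|u|$, such that for every $q\in\R$
$$
e^{-n\gamma}\,\Pi_n(q)=\sum_{u\text{ \rm primitive, maximizing}}|u|^q\,c_u(n)+o(1).
$$
The series converges uniformly in $n$.
\end{corollary}

\begin{proof}
In view of \eqref{dominate}, it suffices to show that $e^{-N\gamma}\mu(u^{\langle N\rangle})$ has a positive limit along each residue class modulo $|u|$. Take $\ell$ in this class, and use \eqref{tilde} with $b=u^{\langle\ell\rangle}$ and $\xi_b=u^\infty$. For $N>\ell$ in the same class,
$$
e^{-N\gamma}\tilde\mu(u^{\langle N\rangle})=h(u^\infty)\,e^{-\ell\gamma}\,\nu([b]),
$$
which does not depend on $N$. So the upper and lower limits are positive and finite, with ratio at most $e^{2\omega_\ell}$. Let $\ell\to\infty$.
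\end{proof}

For instance, for a product measure with weights $p_1>p_2\ge\dots\ge p_r>0$, we get for every $q>-1$
$$
\int\ret_n^q\,d\mu\sim\Gamma(1+q)\Bigl(\sum_ip_i^{1-q}\Bigr)^n+p_1^{n+1}.
$$
The dependence of $c_u$ on $n$ cannot be dropped. Take a two-state Markov chain with distinct transition probabilities $Q_{01},Q_{10}\in(\frac12,1)$. Its primitive maximizing words are $01$ and $10$. For $q<q^*$, the sequence $2^{-q}e^{-n\gamma}\int\ret_n^q\,d\mu$ tends to the geometric mean of $Q_{01}$ and $Q_{10}$ along odd $n$, and to their harmonic mean along even $n$.

\medskip

{\bf Remark}. If $\mu$ is uniform, then $\mu\{\ret_n=k\}\le|\A|^{-n}$ for all $k$. For $k\le n$ this probability equals $\pi_k|\A|^{-n}$, where $\pi_k$ is the proportion of primitive words in $\A^k$. For $q\ge-1$ the times $k<2n$ are therefore negligible, and Key-lemma \ref{KLR} gives $\int\ret_n^q\,d\mu\sim\int\w_n^q\,d\PP$. For $q<-1$, dominated convergence gives $|\A|^n\int\ret_n^q\,d\mu\to\sum_k\pi_kk^q$.

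\subsection{Large deviations}

\begin{corollary}
Let $\mu$ be quasi-Bernoulli and not uniform, and let $0<s<s_+$. Uniformly for $2n\le k\le e^{ns}$,
\begin{align*}
\mu\{\ret_n>k\}&=\err\,\PP\{\w_n>k\},\\
\mu\{\ret_n\le k\}&=\err\bigl(\PP\{\w_n\le k\}+\Pi_n(0)\bigr).
\end{align*}
\end{corollary}

\begin{proof}
Compare Theorems \ref{local} and \ref{localR}. For the second formula, note also that $\mu\{n<\ret_n<2n\}$ and $\PP\{\w_n<2n\}$ are $O(nZ_n(2))$, and use \eqref{middle}.
\end{proof}

For H\"older potentials, the terms on the right are evaluated in Corollaries \ref{LD} and \ref{periodic}.

\section{Final comments and open questions}\label{final}

\subsection{Non-overlapping return times}

Let $\nor_n(x)=\inf\{k\ge1:\ x_{kn+1}^{(k+1)n}=x_1^n\}$. Its moments are discussed in \cite{CU} for $q<-1$ and $q\ge0$, and it is suggested there that they are comparable to those of $\w_n$ for every $q$. This is true.

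\begin{proposition}
If $1-q$ is admissible, then
$$
\int\nor_n^q\,d\mu=\err\int\w_n^q\,d\PP+\sum_{a\in\A^n}\bigl(\mu(aa)-\mu(a)^2\bigr).
$$
The two integrals are equivalent for $q\ge-1$, and of the same order for $q<-1$.
\end{proposition}

\begin{proof}
Define $N_{i,j}$ from the events $E_j=T^{-jn}[a]$, and put $H(k)=\mu(N_{0,k-1})$ and $f(k)=H(k-1)-H(k)$. These events involve disjoint blocks, so $f(k)=\mu(E_0\cap N_{1,k-1})\le DpH(k-1)$. We have $f(1)=p$ and, for $k\ge2$,
$$
f(k)=\mu(E_0\cap N_{2,k-1})-\mu(E_0\cap E_1\cap N_{2,k-1})=(1+O(\eta_n))\,pH(k-1).
$$
Hence $H(k)=e^{-kp(1+O(\eta_n))}$ for every $a$.

For $k\ge2$, the set $E_0\cap N_{2,k-2}\cap E_k$ has measure $(1+O(\psi(n)))p^2H(k-3)$. It differs from $[a]\cap\{\nor_n=k\}$ by a set of measure at most $2D^3p^3H(k-3)$. So the estimate of Key-lemma \ref{KLR} holds for $\nor_n$ and all $k\ge2$. For $k=1$ the measure is $\mu(aa)$.

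Summing as in Theorem \ref{moments} gives the formula. Its last term lies between $-Z_n(2)$ and $DZ_n(2)$, and $\zeta(-q)>1$ for $q<-1$. This gives the final assertion.
\end{proof}

\subsection{Limits of the results}

The threshold $s_+$ in Theorem \ref{local} cannot be raised. Take the product measure on $\{0,1\}^{\mathbb N}$ with $\mu(0)=\lambda<\frac12$. Let $a=0^n$ and $p=\lambda^n=e^{-ns_+}$. For $k\ge2$, the set $E_0\cap N_{1,k-1}$ of Key-lemma \ref{KL} lies in $[0^n1]$, so $f(k)\le(1-\lambda)pH(k-n-1)$. With \eqref{slow} and \eqref{hazard}, this gives
$$
\PP\{\w_n=k\}\ge c\,p^2e^{-(1-\lambda/2)kp}.
$$
The sum in \eqref{point} is at most $e^{-kp}$. So \eqref{point} fails at $k=\lfloor e^{ns}\rfloor$ for every $s>s_+$.

We leave two questions open. When no periodic orbit is maximizing, we have only shown that $e^{-n\gamma}\Pi_n(q)$ tends to $0$ no faster than $e^{-C\sqrt n}$. Which rates occur? Also, on finite alphabets the decoupled measures of \cite{CR} form a larger class than ours. For which of them does \eqref{intro} remain true?

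\subsection{Related works}

For one fixed cylinder, exponential laws with error terms are proved in \cite{HSV,abadi,AV,AAG}. The factor $\Gamma(1+q)$ appears in \cite{AV} for $q>0$, together with a parameter depending on the overlaps of the word. Estimate \eqref{negligible} is the reason why no such parameter survives in our formulas. Local limit theorems for a given sequence of sets $A_n$ are due to Auer and Zweim\"uller \cite{AZ}, for times of order $1/\mu(A_n)$. Here the target is random, and times far from that scale matter. The exponent $q^*$, and the competition between short and long returns that produces it, were found in \cite{AACG} and studied further in \cite{CR}.

Sums like those in Theorem \ref{local} also describe the profiles of tries and suffix trees. For memoryless sources, Gamma factors, lattice oscillations and Gaussian transitions of the kind found in Corollary \ref{LD} are known in that context \cite{nicodeme,PHNS}. The change of measure in its proof is that of Bahadur and Rao \cite{BR}. The induction leading to \eqref{slow} is modeled on the proof of the Lov\'asz local lemma, and the double counting in Key-lemma \ref{switch} on the switching method of enumerative combinatorics.

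\section{Appendix}

We prove the lemma used in Corollary \ref{LD}, under the hypotheses stated before that corollary. The argument combines the spectral method \cite{GH} with the usual smoothing proof of local limit theorems \cite{breiman}.

Fix $\beta\in\R$ and put $\sigma^2=P''(\beta)>0$. We use two facts from \cite[Chapter 4]{PP} about the operators $\LL_z$ acting on H\"older functions.
\begin{itemize}
\item[(S1)] If $y\notin\Lambda$, the spectral radius of $\LL_{\beta+iy}$ is smaller than $e^{P(\beta)}$.
\item[(S2)] Uniformly for small $y$, $\LL_{\beta+iy}^m=e^{mP(\beta+iy)}\mathcal Q_y+O(\vartheta^me^{mP(\beta)})$. Here $\vartheta<1$, $P$ is extended analytically, and the projection $\mathcal Q_y$ depends analytically on $y$.
\end{itemize}
If $y_0\in\Lambda$, then $\LL_{z+iy_0}f=e^{i\tau}\chi\,\LL_z(f/\chi)$ for some real $\tau$, where $\chi$ is as in the definition of $\Lambda$. By (S2), the spectral radius is smaller than $e^{P(\beta)}$ for small $y\ne0$. So $\Lambda$ is discrete.

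For a Schwartz function $F$, Poisson's formula gives
\begin{equation}\label{sharp}
F^\sharp(x):=\sum_{y\in\Lambda}\hat F(y)e^{iyx}=
\begin{cases}
\int F, & \Lambda=\{0\},\\
d\sum_{j\in\mathbb Z}F(x+jd), & \Lambda=(2\pi/d)\mathbb Z .
\end{cases}
\end{equation}

\begin{lemma}\label{fourier}
Draw $a\in\A^n$ with probability $\mu(a)^\beta/Z_n(\beta)$. Let $Y_n=\log(t_n\mu(a))$, where $\log t_n=-nP'(\beta)+O(1)$. Then $Y_n/(\sigma\sqrt n)$ converges in law to a standard normal variable. Moreover, for every Schwartz function $F$,
\begin{equation}\label{LLT}
\sigma\sqrt{2\pi n}\;\EE F(Y_n)-\EE F^\sharp(Y_n)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell$. Define $\tilde Y_n$ in the same way, with the weights $\tilde\mu$ of \eqref{tilde} replacing $\mu$ both in its value and in the law of $a$. Its characteristic function is
$$
g_n(y)=t_n^{iy}\,\tilde Z_n(\beta+iy)/\tilde Z_n(\beta).
$$
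The function $h$ is H\"older. By \eqref{Ztilde} and (S1), $g_n$ tends to $0$ exponentially fast on compact sets disjoint from $\Lambda$. Near $y_0\in\Lambda$, we use (S2), the conjugacy above and the expansion
$$
P(\beta+iy)=P(\beta)+iyP'(\beta)-\tfrac12\sigma^2y^2+O(|y|^3).
$$
They give $|g_n(y_0+y)|\le Ce^{-cny^2}$ for small $y$ and, for each fixed $v$,
$$
g_n(y_0+v/\sqrt n)=g_n(y_0)\,e^{-\sigma^2v^2/2}+o(1).
$$
The case $y_0=0$ is the central limit theorem for $\tilde Y_n$.

Let $F$ be continuous and integrable, with $\hat F$ of compact support. Then $\EE F(\tilde Y_n)=\frac1{2\pi}\int\hat Fg_n$. Dominated convergence near each point of $\Lambda$ yields
\begin{equation}\label{band}
\sigma\sqrt{2\pi n}\;\EE F(\tilde Y_n)=\sum_{y\in\Lambda}\hat F(y)g_n(y)+o(1).
\end{equation}
Apply this to the function $x^{-2}\sin^2x+(x-\pi/2)^{-2}\cos^2x$, which is at least $c/(1+x^2)$. We get
\begin{equation}\label{conc}
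\limsup_n\sqrt n\;\EE(1+\tilde Y_n^2)^{-1}\le C,
\end{equation}
with $C$ independent of $\ell$.

Put $\|F\|=\sup_x(1+x^2)|F(x)|$, and note that $|F^\sharp|\le C\|F\|$ by \eqref{sharp}. Every Schwartz function is a limit, in this norm, of Schwartz functions whose Fourier transforms have compact support. So \eqref{band} and \eqref{conc} prove \eqref{LLT} for $\tilde Y_n$.

Finally, $|Y_n-\tilde Y_n|\le\omega_\ell$ for every word, and the ratio of the two laws of $a$ lies between $e^{-2|\beta|\omega_\ell}$ and $e^{2|\beta|\omega_\ell}$. We have $|F(x+v)-F(x)|\le C|v|/(1+x^2)$ for $|v|\le1$, and $F^\sharp$ is bounded and Lipschitz. By \eqref{conc}, passing from $\tilde Y_n$ to $Y_n$ changes the left-hand side of \eqref{LLT} by $O(\omega_\ell)+o(1)$. It changes the characteristic function at $v/\sqrt n$ by an amount of the same form. Letting $\ell\to\infty$ proves both assertions.
\end{proof}

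\end{document}
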